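\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks = true, citecolor = black]{hyperref}

\title[Radial projections]{A short proof of two exceptional set estimates for radial projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\begin{abstract}
We give a short proof of the following estimates of Orponen and Shmerkin. Let $K \subset \R^{2}$ be Borel. When $\Hd K > 1$ and $0 \leq \sigma < 1$, the points $x \notin K$ with $\Hd \pi_{x}(K) \leq \sigma$ form a set of dimension at most $\max\{1 + \sigma - \Hd K,0\}$. When $\Hd K \leq 1$, the points $x \notin K$ with $\Hd \pi_{x}(K) < \Hd K$ form a set of dimension at most $1$. The proof combines a stopping time with two energy computations, and the only result it quotes is Frostman's lemma.
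\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

How large does a planar set look from a given point? The directions in which a set is seen from $x \in \R^{2}$ are recorded by the \emph{radial projection}
\begin{displaymath} \pi_{x} \colon \R^{2} \setminus \{x\} \to S^{1}, \qquad \pi_{x}(y) := \frac{y - x}{|y - x|}. \end{displaymath}
An exceptional set estimate bounds the dimension of the set of viewpoints from which this image is small. For orthogonal projections, the classical estimates of this kind are those of Kaufman \cite{Ka}, Falconer \cite{Fa}, and Peres and Schlag \cite{PS}. Orponen \cite{O18} proved the radial version of Falconer's estimate. The radial version of the Peres--Schlag estimate is the main theorem of Orponen and Shmerkin \cite{OS}:

\begin{thm}\label{main} If $K \subset \R^{2}$ is Borel, $\Hd K > 1$, and $0 \leq \sigma < 1$, then
\begin{displaymath} \Hd \{x \in \R^{2} \setminus K : \Hd \pi_{x}(K) \leq \sigma\} \leq \max\{1 + \sigma - \Hd K,0\}. \end{displaymath}
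\end{thm}

The same paper contains a companion result for smaller sets:

\begin{thm}\label{main2} If $K \subset \R^{2}$ is Borel and $\Hd K \leq 1$, then
\begin{displaymath} \Hd \{x \in \R^{2} \setminus K : \Hd \pi_{x}(K) < \Hd K\} \leq 1. \end{displaymath}
\end{thm}

These statements had been conjectured by Lund, Pham, and Thu \cite{LPT}, and by Liu \cite{Liu}, respectively. The purpose of this note is to give an elementary and self-contained proof of both.

Here is the idea. Put measures $\mu$ on $K$ and $\nu$ on the exceptional set, of dimensions $t > 1$ and $s \leq \sigma$, and draw the line through a random pair of points. Shrink a tube around this line, and stop at the first width $\delta$ at which its $\mu$ measure exceeds $A\delta^{\sigma}$, where $A$ is a large constant. Stopping has two consequences. First, since $\sigma < 1$, the average density of $\mu$ in the tube has just jumped. An $L^{2}$ estimate shows that only $\lesssim \delta^{t - 1 - 2\sigma}$ tubes have such a jump. Second, all the wider tubes are light, and this is the non-concentration condition needed for Kaufman's energy argument. By Cauchy--Schwarz, the two facts bound the probability of stopping at $\delta$ by a constant times $\delta^{(s + t - 1 - \sigma)/2}$. This is summable over the scales when $s > 1 + \sigma - t$. Theorem \ref{main2} then follows by using Kaufman's argument once more.

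\subsection{Relation to earlier proofs} In \cite{OS}, Theorem \ref{main} is reduced to a statement about $(\delta,s)$-sets by uniformising the projected measures. That statement is derived from a Furstenberg set estimate and the incidence theorem of Fu and Ren \cite{FR}, which relies on the high-low method of Guth, Solomon, and Wang \cite{GSW}. Theorem \ref{main2} takes a further discretised argument. Orponen, Shmerkin, and Wang \cite{OSW} use the same incidence theorem within a bootstrapping scheme. Bright and Gan \cite{BG} prove both theorems in all dimensions by discretisation and the high-low method; see also \cite{BFR}. Cs\"ornyei and Stull \cite{CS} obtain stronger planar bounds from the Furstenberg set theorem of Ren and Wang \cite{RW}. For recent work in higher dimensions, see \cite{BRW,Liang}. The proof below needs no $(\delta,s)$-sets, pigeonholing, bootstrapping, or Fourier transforms.

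Its ingredients do have precedents. Definition \ref{d:thin} is a variant of the \emph{thin tubes} of \cite{SW,OSW}. Lemma \ref{l:jump} is a form of the high-low principle. The mean-zero differences of strips in its proof go back to Roth \cite{Roth}; see Cohen, Pohoata, and Zakharov \cite{CPZ} for the connection. The inequality \eqref{L2} also expresses the smoothing property of the $X$-ray transform, which Orponen \cite{O24} used to prove a Fu--Ren type estimate in terms of energies. Lemma \ref{l:kaufman} is Kaufman's argument \cite{Ka}; together with Cauchy--Schwarz, it takes the place of the Furstenberg set estimate in \cite{OS}. Deducing Theorem \ref{main2} by exchanging the roles of the two sets is Liu's idea \cite{Liu}, also followed in \cite{OS,BG}. Finally, scales with good non-concentration are selected in both \cite{OS} and \cite{BG}, separately for each viewpoint. The simplification here comes from selecting the scale for each \emph{line}, by a rule which supplies the hypotheses of both lemmas at once.

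\subsection{Paper outline} Section \ref{s:reduction} reduces Theorem \ref{main} to Proposition \ref{p:thin}, which is proved in Section \ref{s:prop}. Section \ref{s:second} contains the proof of Theorem \ref{main2}.

\subsection{Notation} Balls are closed, $B(1)$ is the unit disc, and $\cH^{\sigma}$ is Hausdorff measure. We write $X \lesssim Y$ for $X \leq CY$, and specify in each proof what $C$ may depend on. The $t$-energy of a measure is $I_{t}(\mu) := \iint |z - z'|^{-t} \, d\mu(z) \, d\mu(z')$. We use Frostman's lemma in the following form \cite[Chapter 8]{Ma}: if $E \subset \R^{2}$ is Borel and $0 < t < \Hd E$, then some compact subset of $E$ supports a probability measure with finite $t$-energy.

\section{Reduction to a statement about thin lines}\label{s:reduction}

We identify $\ell = (e,b) \in \cL := S^{1} \times \R$ with the oriented line $\{z : z \cdot e = b\}$. The space $\cL$ carries the metric $d(\ell,\ell') := |e - e'| + |b - b'|$ and the measure $d\ell := de \, db$, where $de$ is arc length. Tubes are cut off to the unit disc:
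\begin{displaymath} \ell(r) := \{z \in B(1) : |z \cdot e - b| \leq r\}. \end{displaymath}
The triangle inequality gives
\begin{equation}\label{nested} \ell(r) \subset \ell'(r + d(\ell,\ell')), \qquad \ell,\ell' \in \cL, \, r \geq 0. \end{equation}
For $x \neq y$, let $\ell_{x,y} \in \cL$ be the line through $x$ and $y$ whose normal $e$ is $\pi_{x}(y)$ rotated by $\pi/2$. Note that $\ell_{x,y}$ and $\ell_{y,x}$ have the same tubes.

From now on, $\mu$ and $\nu$ are Borel probability measures with disjoint compact supports in $B(1)$, and $m$ is the push-forward of $\nu \times \mu$ under $(x,y) \mapsto \ell_{x,y}$. Thus $m$ is a probability measure on $\cL$.

\begin{definition}[Thin lines]\label{d:thin} For $\sigma,A > 0$, let
\begin{displaymath} \cG(\mu,\sigma,A) := \{\ell \in \cL : \mu(\ell(r)) \leq Ar^{\sigma} \text{ for all } r > 0\}. \end{displaymath}
A line is \emph{$\sigma$-thin for $\mu$} if it belongs to $\cG(\mu,\sigma,A)$ for some $A \in \N$.
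\end{definition}

These sets are Borel: $\ell \mapsto \mu(\ell(r))$ is upper semicontinuous by \eqref{nested}, and it suffices to test rational $r$. Both theorems will be deduced from the next result.

\begin{proposition}\label{p:thin} Let $0 < s \leq \sigma < 1 < t < 2$ with $s > 1 + \sigma - t$. If $I_{t}(\mu)$ and $I_{s}(\nu)$ are finite, then $m$-almost every line is $\sigma$-thin for $\mu$.
\end{proposition}

For a compact set $F \subset \R^{2}$ and $\sigma > 0$, write
\begin{displaymath} E_{\sigma}(F) := \{x \in \R^{2} \setminus F : \cH^{\sigma}(\pi_{x}(F)) = 0\}. \end{displaymath}
This is a $G_{\delta}$ set. Indeed, $x \notin F$ belongs to it if and only if, for each $k \in \N$, the set $\pi_{x}(F)$ is covered by open arcs $J_{i}$ whose lengths satisfy $\sum_{i} |J_{i}|^{\sigma} < 1/k$. For fixed $k$ this is an open condition on $x$, because $F$ is compact. Thin lines are linked to $E_{\sigma}(F)$ by the mass distribution principle:

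\begin{lemma}\label{l:mass} If $m$-almost every line is $\sigma$-thin for $\mu$, then $\spt \nu \not\subset E_{\sigma}(\spt \mu)$. Symmetrically, if $m$-almost every line is $\sigma$-thin for $\nu$, then $\spt \mu \not\subset E_{\sigma}(\spt \nu)$.
\end{lemma}

\begin{proof} It is enough to prove the first claim. By Fubini's theorem, there are $A \in \N$ and $x \in \spt \nu$ such that $Y := \{y \in \spt \mu : \ell_{x,y} \in \cG(\mu,\sigma,A)\}$ has positive $\mu$ measure. If an open arc $J$ contains $\pi_{x}(y_{0})$ for some $y_{0} \in Y$, then $Y \cap \pi_{x}^{-1}(J) \subset \ell_{x,y_{0}}(2|J|)$. Hence $\mu(Y \cap \pi_{x}^{-1}(J)) \leq A(2|J|)^{\sigma}$ for every open arc $J$. Any cover of $\pi_{x}(\spt \mu)$ by open arcs $J_{i}$ therefore satisfies $\sum_{i} |J_{i}|^{\sigma} \geq 2^{-\sigma}\mu(Y)/A$, and $x \notin E_{\sigma}(\spt \mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} assuming Proposition \ref{p:thin}] Fix $\tau \in (\sigma,1)$ and $t \in (1,\Hd K)$. By Frostman's lemma, choose $\mu$ with compact support $F \subset K$ and $I_{t}(\mu) < \infty$. The exceptional set in the theorem is contained in $E_{\tau}(F)$. We claim that
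\begin{equation}\label{claim} \Hd E_{\tau}(F) \leq \max\{1 + \tau - t,0\}. \end{equation}
Letting $\tau \searrow \sigma$ and $t \nearrow \Hd K$ will then finish the proof.

Suppose that \eqref{claim} fails. Its right hand side is smaller than $\tau$, so we can pick $s$ with
\begin{displaymath} \max\{1 + \tau - t,0\} < s < \min\{\tau,\Hd E_{\tau}(F)\}. \end{displaymath}
Choose $\nu$ with compact support in $E_{\tau}(F)$ and $I_{s}(\nu) < \infty$. The supports of $\mu$ and $\nu$ are disjoint, and after a dilation they lie in $B(1)$. By Proposition \ref{p:thin}, $m$-almost every line is $\tau$-thin for $\mu$. This contradicts Lemma \ref{l:mass}.
\end{proof}

\section{Proof of Proposition \ref{p:thin}}\label{s:prop}

We need two lemmas. The first one says that there are few lines around which the average density of $\mu$ jumps between two nearby scales.

\begin{lemma}\label{l:jump} Let $1 < t < 2$, $N \geq 8$, $0 < \delta \leq 1$, and $h > 0$. Assume that $I_{t}(\mu) < \infty$, and that every line in a set $L \subset \cL$ satisfies
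\begin{displaymath} \mu(\ell(\delta)) \geq h \quad \text{and} \quad \mu(\ell(N\delta)) \leq Nh/8. \end{displaymath}
Then $L$ can be covered by at most $C_{N}I_{t}(\mu)h^{-2}\delta^{t - 1}$ balls of radius $\delta/2$.
\end{lemma}

\begin{proof} Implicit constants depend only on $N$. Let $\psi := \mathbf{1}_{[-2,2]} - \tfrac{4}{N}\mathbf{1}_{[-N/2,N/2]}$, so that $\int \psi = 0$. For $\ell = (e,b)$, put
\begin{displaymath} f(\ell) := \int \psi\Big(\frac{z \cdot e - b}{\delta}\Big) \, d\mu(z) = \mu(\ell(2\delta)) - \tfrac{4}{N}\mu(\ell(N\delta/2)). \end{displaymath}
We first show that
\begin{equation}\label{L2} \int_{\cL} f(\ell)^{2} \, d\ell \lesssim \delta^{1 + t}I_{t}(\mu). \end{equation}
The function $g(u) := \int \psi(u + v)\psi(v) \, dv$ is bounded, is supported in $[-N,N]$, and has $\int g = (\int \psi)^{2} = 0$. Expanding the square, and integrating first in $b$ and then in $e$, we find
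\begin{displaymath} \int_{\cL} f^{2} \, d\ell = \delta \iint k\Big(\frac{|z - z'|}{\delta}\Big) \, d\mu(z) \, d\mu(z'), \quad \text{where} \quad k(\lambda) := \int_{0}^{2\pi} g(\lambda \cos \theta) \, d\theta. \end{displaymath}
Clearly $|k| \lesssim 1$. For $\lambda \geq 2N$, substitute $u = \cos \theta$ and use $\int g = 0$ to get
\begin{displaymath} |k(\lambda)| = 2 \, \bigg| \int_{-N/\lambda}^{N/\lambda} g(\lambda u)\Big(\frac{1}{\sqrt{1 - u^{2}}} - 1\Big) \, du \bigg| \lesssim \int_{-N/\lambda}^{N/\lambda} u^{2} \, du \lesssim \lambda^{-3}. \end{displaymath}
Thus $|k(\lambda)| \lesssim \lambda^{-t}$ for all $\lambda > 0$, and \eqref{L2} follows.

If $\ell \in L$ and $d(\ell,\ell') \leq \delta$, then $\ell(\delta) \subset \ell'(2\delta)$ and $\ell'(N\delta/2) \subset \ell(N\delta)$ by \eqref{nested}. Hence $f(\ell') \geq h - h/2 = h/2$. Now suppose that $\ell_{1},\ldots,\ell_{M} \in L$ have mutual distances greater than $\delta/2$. The balls $B(\ell_{i},\delta/4)$ are disjoint and have measure $\gtrsim \delta^{2}$, so \eqref{L2} gives $M\delta^{2}h^{2} \lesssim \delta^{1 + t}I_{t}(\mu)$. For a maximal such family, the balls $B(\ell_{i},\delta/2)$ cover $L$.
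\end{proof}

The second lemma turns upper bounds for the $\mu$ measure of tubes into an averaged bound for their $\nu$ measure.

\begin{lemma}\label{l:kaufman} Let $0 < s \leq 1$ and $A,\delta > 0$, and assume that $I_{s}(\nu) < \infty$. If $G \subset \cL$ is a Borel set with $\mu(\ell(r)) \leq Ar^{s}$ for all $\ell \in G$ and $r \geq \delta$, then
\begin{displaymath} \int_{G} \nu(\ell(\delta)) \, dm(\ell) \leq 4A\delta^{s}I_{s}(\nu). \end{displaymath}
\end{lemma}

\begin{proof} By Fubini's theorem, the left hand side equals $\iint \mu(Y_{x,x'}) \, d\nu(x) \, d\nu(x')$, where
\begin{displaymath} Y_{x,x'} := \{y \in \spt \mu : \ell_{x,y} \in G \text{ and } x' \in \ell_{x,y}(\delta)\}. \end{displaymath}
Since $\nu$ has no atoms, we may ignore the diagonal. Fix distinct $x,x' \in \spt \nu$ with $Y_{x,x'} \neq \emptyset$, and fix $y_{0} \in Y_{x,x'}$. For every $y \in Y_{x,x'}$, the sine of the angle between $\ell_{x,y}$ and $\ell_{x,x'}$ is at most $\delta/|x - x'|$. So the sine of the angle between $\ell_{x,y}$ and $\ell_{x,y_{0}}$ is at most $2\delta/|x - x'|$. As $|y - x| \leq 2$, this shows that
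\begin{displaymath} Y_{x,x'} \subset \ell_{x,y_{0}}(r), \qquad r := 4\delta/|x - x'| \geq \delta. \end{displaymath}
Since $\ell_{x,y_{0}} \in G$, we get $\mu(Y_{x,x'}) \leq 4A\delta^{s}|x - x'|^{-s}$. Integrating proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:thin}] Put $N := 8^{1/(1 - \sigma)}$, so that $N^{\sigma} = N/8$, and let $\delta_{n} := N^{-n}$. Fix $A \geq 1$. Implicit constants may depend on $s,\sigma,t,I_{s}(\nu)$, and $I_{t}(\mu)$, but not on $A$ or $n$.

Let $L_{n}$ be the Borel set of lines $\ell$ for which $n$ is the smallest non-negative integer with
\begin{displaymath} \mu(\ell(\delta_{n})) > A\delta_{n}^{\sigma}. \end{displaymath}
A line outside $\bigcup_{n} L_{n}$ lies in $\cG(\mu,\sigma,NA)$, and so it is $\sigma$-thin for $\mu$. Since $\mu$ is a probability measure, $L_{n}$ is empty unless $\delta_{n} < 1/A$. In particular, $L_{0} = \emptyset$.

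Fix $n \geq 1$ and write $\delta := \delta_{n}$. Every $\ell \in L_{n}$ satisfies $\mu(\ell(\delta_{j})) \leq A\delta_{j}^{\sigma}$ for $0 \leq j < n$. Taking $j = n - 1$, we see that Lemma \ref{l:jump} applies with $h = A\delta^{\sigma}$. It lets us partition $L_{n}$ into Borel sets $Q_{1},\ldots,Q_{M}$ of diameter at most $\delta$, where
\begin{equation}\label{count} M \lesssim A^{-2}\delta^{t - 1 - 2\sigma}. \end{equation}
Rounding $r \in [\delta,1)$ up to some $\delta_{j}$ with $j < n$, we also see that
\begin{equation}\label{light} \mu(\ell(r)) \leq NA\min\{r,1\}^{\sigma} \leq NAr^{s}, \qquad \ell \in L_{n}, \, r \geq \delta; \end{equation}
for $r \geq 1$ this is trivial.

If $\ell \in Q_{i}$ and $\ell_{x,y} \in Q_{i}$ with $x,y \in B(1)$, then $x,y \in \ell(\delta)$ by \eqref{nested}. Therefore
\begin{displaymath} m(Q_{i}) \leq \mu(\ell(\delta))\nu(\ell(\delta)) \stackrel{\eqref{light}}{\leq} NA\delta^{\sigma}\nu(\ell(\delta)), \qquad \ell \in Q_{i}. \end{displaymath}
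We integrate this over $Q_{i}$ with respect to $m$, and use Cauchy--Schwarz:
\begin{displaymath} m(L_{n})^{2} \leq M\sum_{i = 1}^{M} m(Q_{i})^{2} \leq M \cdot NA\delta^{\sigma} \int_{L_{n}} \nu(\ell(\delta)) \, dm(\ell). \end{displaymath}
By \eqref{light} and Lemma \ref{l:kaufman}, the last integral is $\lesssim A\delta^{s}$. Together with \eqref{count}, this yields
\begin{displaymath} m(L_{n})^{2} \lesssim A^{-2}\delta^{t - 1 - 2\sigma} \cdot A\delta^{\sigma} \cdot A\delta^{s} = \delta^{2\epsilon}, \qquad \epsilon := \tfrac{1}{2}(s + t - 1 - \sigma) > 0. \end{displaymath}
Consequently, the lines which are not $\sigma$-thin for $\mu$ have $m$ measure at most
\begin{displaymath} \sum_{n} m(L_{n}) \lesssim \sum_{n \, : \, \delta_{n} < 1/A} \delta_{n}^{\epsilon} \lesssim A^{-\epsilon}. \end{displaymath}
Letting $A \to \infty$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{s:second}

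We now place $\nu$ on $K$ and $\mu$ on the exceptional set. Lemma \ref{l:kaufman} will transfer thinness from $\mu$ to $\nu$.

\begin{proof}[Proof of Theorem \ref{main2}] We may assume that $\Hd K > 0$, as otherwise the exceptional set is empty. Fix $0 < \sigma < s < \Hd K$, and note that $s < 1$. Choose $\nu$ with compact support $F \subset K$ and $I_{s}(\nu) < \infty$. It suffices to prove that $\Hd E_{\sigma}(F) \leq 1$. Indeed, $E_{\sigma}(F)$ contains $\{x \notin K : \Hd \pi_{x}(K) < \sigma\}$, and the exceptional set is the union of the latter sets over rational $\sigma \in (0,\Hd K)$.

Suppose that $1 < t < \Hd E_{\sigma}(F)$ for some $t$, and choose $\mu$ with compact support in $E_{\sigma}(F)$ and $I_{t}(\mu) < \infty$. The two supports are disjoint, and after a dilation they lie in $B(1)$. Since $s > 1 + s - t$, Proposition \ref{p:thin} applies with $s$ in place of $\sigma$. Thus $m$-almost every line lies in $\cG(\mu,s,A)$ for some $A \in \N$. For each $A$, Lemma \ref{l:kaufman} gives
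\begin{displaymath} \int_{\cG(\mu,s,A)} \sum_{j \geq 0} 2^{j\sigma}\nu(\ell(2^{-j})) \, dm(\ell) \leq 4AI_{s}(\nu)\sum_{j \geq 0} 2^{j(\sigma - s)} < \infty. \end{displaymath}
Hence $\sup_{j \geq 0} 2^{j\sigma}\nu(\ell(2^{-j})) < \infty$ for $m$-almost every $\ell$. In other words, $m$-almost every line is $\sigma$-thin for $\nu$. Since $\spt \mu \subset E_{\sigma}(\spt \nu)$, this contradicts Lemma \ref{l:mass}.
\end{proof}

\end{document}
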